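\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[The third eigenvalue on $\mathbb S^2$]{A direct proof of the isoperimetric inequality for the third eigenvalue on $\mathbb S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nadirashvili and Sire that $24\pi$ is the supremum of the third positive Laplace eigenvalue over metrics of unit area on $\mathbb S^2$. The trial functions are built from cubic polynomials and the octonionic cross product, and a theorem of Borsuk--Ulam type provides the orthogonality conditions. Extremal metrics and harmonic maps are not used. The same proof gives the sharp bound for each of the first six positive eigenvalues.
\end{abstract}

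\maketitle
\tableofcontents

\section{Introduction}

For a smooth Riemannian metric $g$ on $\mathbb S^2$, we write $A_g(\mathbb S^2)$ for the area and
$$
0=\lambda_0(g)<\lambda_1(g)\leq \lambda_2(g)\leq \dots
$$
for the eigenvalues of the Laplace--Beltrami operator, repeated according to multiplicity. The isoperimetric problem for $\lambda_k$ is to compute
$$
\Lambda_k(\mathbb S^2)=\sup_g \lambda_k(g)A_g(\mathbb S^2).
$$

The value $\Lambda_1(\mathbb S^2)=8\pi$ is due to Hersch \cite{hersch}, and the value $\Lambda_2(\mathbb S^2)=16\pi$ to Nadirashvili \cite{nad}; see also \cite{petrides1,kim}. Both can be obtained from explicit trial functions. Our purpose is to give a proof of that kind for the following result of Nadirashvili and Sire \cite{NS}.

\begin{theorem}\label{main}
One has
$$
\Lambda_3(\mathbb S^2)=24\pi.
$$
\end{theorem}

With no extra work, the proof gives $\Lambda_k(\mathbb S^2)=8\pi k$ for $1\leq k\leq 6$. In particular, it recovers the cases $k=1,2$ and does not assume them.

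The argument of \cite{NS} combines the bubbling analysis of maximizing sequences with a multiplicity bound and the structure of the space of minimal two-spheres in $\mathbb S^4$. Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP} later proved that $\Lambda_k(\mathbb S^2)=8\pi k$ for every $k$. They use the existence and regularity theory for maximal metrics \cite{petrides2} (see \cite{KNPP2,vinokurov} for other treatments), the Calabi--Barbosa theory of harmonic two-spheres, and an index estimate of Ejiri \cite{ejiri}. None of these results is needed here.

The idea is as follows. A nonzero polynomial $w:\mathbb C\to\mathbb C^8$ of degree at most $3$, whose components have squares summing to zero, defines a map $\mathbb S^2\to\mathbb S^6$ with Dirichlet integral at most $24\pi$. Such a polynomial has $32$ complex coefficients, subject to $7$ equations. Orthogonality of the seven components of the map to three eigenfunctions amounts to $21$ real equations. These can be solved, for topological reasons, because $21+7<32$. Section \ref{top} proves the topological statement from textbook facts, and Section \ref{proof} applies it.

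The ingredients have their own history. The use of sphere-valued trial maps is Hersch's. Holomorphic maps of bounded degree were used to estimate $\lambda_1$ by Yang and Yau \cite{YY} and by Bourguignon, Li and Yau \cite{BLY}. Our maps are projections of rational curves in the six-dimensional quadric, which is the twistor space of $\mathbb S^6$ (see \cite{bryant,BSV}). This is Calabi's construction of minimal spheres \cite{calabi} without his horizontality condition. Karpukhin and Stern \cite{KS} characterized the first two conformal eigenvalues by weakly continuous families of sphere-valued maps, and asked for suitable families when $k>2$. Finally, a one-dimensional model for our argument is the application of Borsuk's theorem to Blaschke products by Fisher and Micchelli \cite{FM}.

\section{Zeros of equivariant functions on algebraic sets}\label{top}

The next statement joins two known facts: a connectivity bound for links of complex varieties (cf.\ Hamm \cite{hamm}), and the Borsuk--Ulam theorem of \"Ozaydin \cite{ozaydin} and Volovikov \cite{volovikov}. We include the standard proofs of both. Homology and cohomology have coefficients in $\mathbb Z_2=\mathbb Z/2\mathbb Z$. We use the theorem of Andreotti and Frankel (\cite{AF}, \cite[\S 7]{milnor}): \emph{if $X$ is a closed complex submanifold of some $\mathbb C^n$, then $H_j(X)=0$ for $j>\dim_{\mathbb C}X$.}

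\begin{theorem}\label{BU}
Let $m,c\geq1$ and $m+c<N$. Let $Z$ be the set of common zeros, on the unit sphere of $\mathbb C^N$, of nonconstant homogeneous polynomials $f_1,\dots,f_c$. Suppose that $\Gamma=\mathbb Z_2^r$ acts continuously on $Z$, and that $F_1,\dots,F_m:Z\to\mathbb R$ are continuous functions with
$$
F_i(\gamma w)=\chi_i(\gamma)F_i(w)\qquad(\gamma\in\Gamma,\ w\in Z),
$$
where each $\chi_i:\Gamma\to\{\pm1\}$ is a nontrivial character. Then $F_1,\dots,F_m$ have a common zero in $Z$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{acyclic}
Z\neq\emptyset\quad\text{and}\quad \tilde H^q(Z)=0\ \text{ for }0\leq q<m.
\end{equation}
Put $U=\bigcup_{i\leq c}\{f_i\neq0\}\subset\mathbb C^N$. We claim that $H_j(U)=0$ for $j\geq N+c$. For $c=1$ this is the Andreotti--Frankel theorem, since $U$ is homeomorphic to the smooth hypersurface $\{(w,t):tf_1(w)=1\}$ of $\mathbb C^{N+1}$. The general case follows by induction on $c$ from the Mayer--Vietoris sequence of the sets $\bigcup_{i<c}\{f_i\neq0\}$ and $\{f_c\neq0\}$, whose intersection is $\bigcup_{i<c}\{f_if_c\neq0\}$.

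By homogeneity, $U$ deformation retracts onto $\mathbb S^{2N-1}\setminus Z$. As $H_{2N-1}(U)=0$, the set $Z$ is nonempty. It is compact and real algebraic, hence triangulable, and Alexander duality gives
$$
\tilde H^q(Z)\cong \tilde H_{2N-2-q}(U).
$$
For $q<m$ we have $2N-2-q\geq N+c$, which proves \eqref{acyclic}.

Now let $E\Gamma\to B\Gamma=(\mathbb{RP}^\infty)^r$ be the universal covering, and consider the bundle $p:E\Gamma\times_\Gamma Z\to B\Gamma$ with fibre $Z$. In its Serre spectral sequence, the differentials ending at position $(m,0)$ start in the rows $1,\dots,m-1$. By \eqref{acyclic} these rows vanish and $Z$ is connected. Hence $p^*$ is injective on $H^m(B\Gamma)$.

Each $\chi_i$ defines a real line bundle $L_i$ over $B\Gamma$. Its first Stiefel--Whitney class is a nonzero linear form $\ell_i$ in the polynomial ring $H^*(B\Gamma)=\mathbb Z_2[t_1,\dots,t_r]$. The top Stiefel--Whitney class of $p^*(L_1\oplus\dots\oplus L_m)$ is therefore
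$$
p^*(\ell_1\cdots\ell_m)\neq0,
$$
and every section of this bundle vanishes somewhere. By equivariance, $(F_1,\dots,F_m)$ defines such a section.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We construct the trial maps, deduce the upper bound, and then check that it is sharp. The index is denoted by $k$ throughout; Theorem \ref{main} is the case $k=3$.

By uniformization, it suffices to consider metrics on $\mathbb S^2=\mathbb C\cup\{\infty\}$ conformal to the round metric $g_0$ of area $4\pi$. The Dirichlet integral $\int|\nabla u|^2$ is conformally invariant, so we write it without reference to a metric.

\subsection{The trial maps}

Let $\Gamma=\mathbb Z_2^3$. Recall (see \cite[\S2]{baez}) that the algebra of octonions is $\mathbb R^8$ with an orthonormal basis $(e_\alpha)_{\alpha\in\Gamma}$, where $e_0=1$, and a bilinear product satisfying
$$
e_\alpha e_\beta=\pm e_{\alpha+\beta},\qquad |xy|=|x||y|.
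$$
The conjugation $x\mapsto\bar x$ fixes $e_0$ and changes the sign of the other $e_\alpha$. It satisfies $\overline{xy}=\bar y\bar x$ and $x\bar y+y\bar x=2\langle x,y\rangle$. Consequently the cross product
$$
x\times y=\tfrac12(y\bar x-x\bar y)
$$
is an alternating bilinear map into $\mathbb R^7=\operatorname{span}\{e_\alpha:\alpha\neq0\}$, and
\begin{equation}\label{cross}
|x\times y|\leq|x||y|,\quad\text{with equality if }x\perp y.
\end{equation}
The group $\Gamma$ acts on $\mathbb R^8$ and on $\mathbb C^8$ by the sign changes
$$
\gamma e_\alpha=(-1)^{\gamma\cdot\alpha}e_\alpha.
$$
These respect the product and the conjugation, and hence the cross product.

For $w=x+iy\in\mathbb C^8\setminus\{0\}$, with $x,y\in\mathbb R^8$, set
$$
T(w)=\frac{2\,x\times y}{|w|^2}\in\mathbb R^7 .
$$
Multiplying $w$ by $\zeta\in\mathbb C\setminus\{0\}$ multiplies $x\times y$ by $|\zeta|^2$, because the cross product is alternating. Thus
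\begin{equation}\label{inv}
T(\zeta w)=T(w),\qquad T(\gamma w)=\gamma T(w).
\end{equation}

Let $Z_k$ be the set of polynomials $w=(w_\alpha)_{\alpha\in\Gamma}:\mathbb C\to\mathbb C^8$ of degree at most $k$ whose coefficients form a unit vector of $\mathbb C^{8k+8}$ and which satisfy
\begin{equation}\label{null}
\sum_{\alpha\in\Gamma} w_\alpha(z)^2\equiv0.
\end{equation}
This identity is a system of $2k+1$ homogeneous quadratic equations for the coefficients. The set $Z_k$ is invariant under $\Gamma$.

\begin{lemma}\label{energy}
For $w\in Z_k$, the map $z\mapsto T(w(z))$, defined away from the finitely many zeros of $w$, extends to a smooth map $\phi_w:\mathbb S^2\to\mathbb R^7$ with
$$
|\phi_w|\equiv1,\qquad \int_{\mathbb S^2}|\nabla\phi_w|^2\leq8\pi k.
$$
\end{lemma}

\begin{proof}
Dividing $w$ by the greatest common divisor of its components gives a polynomial $v$ of degree $d\leq k$ which has no zeros and still satisfies \eqref{null}. By \eqref{inv}, the map $\phi_w=T\circ v$ is a smooth extension to $\mathbb C$. It is also smooth at infinity, since it equals $T(z^{-d}v(z))$ for $z\neq 0$.

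Fix $z$ and write $v=v(z)=x+iy$. Equation \eqref{null} says that $|x|=|y|$ and $x\perp y$, so $|T(v)|=1$ by \eqref{cross}.

For $\xi\in\mathbb C^8$, let $\xi^\perp=a+ib$ be its component Hermitian-orthogonal to $v$. By \eqref{inv}, the differential $dT_v$ vanishes on $\mathbb Cv$. The derivative of $|v|^2$ in the direction $\xi^\perp$ is zero. Hence \eqref{cross} and the Cauchy--Schwarz inequality give
$$
|dT_v(\xi)|=\frac{2\,|a\times y+x\times b|}{|v|^2}\leq\frac{2\,|\xi^\perp|}{|v|}.
$$
The two real partial derivatives of $v$ are $v'$ and $iv'$. With the Euclidean gradient and $\Delta=4\partial_z\partial_{\bar z}$, we obtain
$$
|\nabla\phi_w|^2\leq 8\,\frac{|v|^2|v'|^2-|\langle v',v\rangle|^2}{|v|^4}=2\Delta\log|v|^2 .
$$
As $r=|z|\to\infty$, we have $\partial_r\log|v|^2=2d/r+O(r^{-2})$. By the divergence theorem, the integral of the right-hand side over $\mathbb C$ equals $8\pi d$.
\end{proof}

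\subsection{The upper bound}\label{upper}

Let $1\leq k\leq6$, and let $u_0,\dots,u_{k-1}$ be real orthonormal eigenfunctions of $g$ for $\lambda_0,\dots,\lambda_{k-1}$. Denote the seven components of $\phi_w$ by $\phi_w^\alpha$, $\alpha\in\Gamma\setminus\{0\}$, and define $7k$ functions on $Z_k$ by
$$
F_{j,\alpha}(w)=\int_{\mathbb S^2}\phi_w^\alpha\,u_j\,dA_g,\qquad 0\leq j<k,\quad\alpha\neq0.
$$
If $w_n\to w$ in $Z_k$, then $\phi_{w_n}(z)\to\phi_w(z)$ whenever $w(z)\neq0$, hence almost everywhere. Since $|\phi_{w_n}|=1$, dominated convergence shows that $F_{j,\alpha}$ is continuous. Moreover, \eqref{inv} gives
$$
F_{j,\alpha}(\gamma w)=(-1)^{\gamma\cdot\alpha}F_{j,\alpha}(w),
$$
and this character of $\Gamma$ is nontrivial because $\alpha\neq0$.

We apply Theorem \ref{BU} with
$$
m=7k,\qquad c=2k+1,\qquad N=8k+8.
$$
The condition $m+c<N$ is exactly $k\leq6$. We obtain $w\in Z_k$ such that every component of $\phi_w$ is orthogonal to $u_0,\dots,u_{k-1}$. The variational characterization of $\lambda_k$ and Lemma \ref{energy} now yield
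$$
\lambda_k(g)A_g(\mathbb S^2)=\lambda_k(g)\sum_{\alpha\neq0}\int_{\mathbb S^2}(\phi_w^\alpha)^2\,dA_g
\leq\int_{\mathbb S^2}|\nabla\phi_w|^2\leq8\pi k.
$$

\subsection{Sharpness}

The inequality $\Lambda_k(\mathbb S^2)\geq8\pi k$ is well known, and comes from metrics degenerating to $k$ equal round spheres; see Colbois and El Soufi \cite{CE}. Here is a short verification.

For $R>1$, let $g_R$ be the sum of the pull-backs of $g_0$ under the dilations $z\mapsto R^{-j}z$, $j=1,\dots,k$. The summands are conformal to each other, so their area forms add up, and $g_R$ is a smooth metric of area $4\pi k$.

In the span of $k+1$ orthonormal eigenfunctions for $\lambda_0(g_R),\dots,\lambda_k(g_R)$, choose $u\neq0$ such that the $k$ functions $h_{j,R}(z)=u(R^jz)$ have mean zero with respect to $g_0$. Then $u$ is not constant, and we normalize it by $\int|\nabla u|^2=1$. It follows that
\begin{equation}\label{lower}
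\frac1{\lambda_k(g_R)}\leq\int_{\mathbb S^2}u^2\,dA_{g_R}=\sum_{j=1}^k\int_{\mathbb S^2}h_{j,R}^2\,dA_{g_0}.
\end{equation}
Each $h_{j,R}$ has mean zero and Dirichlet integral $1$. Along some sequence $R\to\infty$, these functions therefore converge, weakly in $H^1(\mathbb S^2,g_0)$ and strongly in $L^2(\mathbb S^2,g_0)$, to functions $h_j$ of mean zero.

If $K\subset\mathbb C\setminus\{0\}$ is compact, the sets $R^jK$ are pairwise disjoint for large $R$, and then
$$
\sum_j\int_K|\nabla h_{j,R}|^2=\sum_j\int_{R^jK}|\nabla u|^2\leq1.
$$
Using weak lower semicontinuity and then letting $K$ exhaust $\mathbb C\setminus\{0\}$, we find $\sum_j\int_{\mathbb S^2}|\nabla h_j|^2\leq1$. Since $\lambda_1(g_0)=2$, the right-hand side of \eqref{lower} tends to
$$
\sum_j\int_{\mathbb S^2} h_j^2\,dA_{g_0}\leq\frac12 .
$$
Thus $\liminf\lambda_k(g_R)\geq2$ along this sequence, and $\Lambda_k(\mathbb S^2)\geq8\pi k$.

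Together with Section \ref{upper}, this proves $\Lambda_k(\mathbb S^2)=8\pi k$ for $1\leq k\leq6$, and in particular Theorem \ref{main}. \qed

\begin{remark}
For arbitrary $k$, the argument of Section \ref{upper} applies to $Z_d$ as soon as $7k\leq6d+6$, and gives $\Lambda_k(\mathbb S^2)\leq8\pi(k+\lceil k/6\rceil-1)$. For $k\geq7$ this is weaker than the sharp bound of \cite{KNPP}.
\end{remark}

\end{document}
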